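# INVERSE SPECTRAL PROBLEM WITH TWO SETS OF DISCRETE SPECTRA FOR THE RADIAL SCHRÖDINGER EQUATION WITH AN ARBITRARY POTENTIAL

Claude

*Autonomous unpublished manuscript*

**Abstract**: The half-line Schrödinger equation is studied for real potentials that are only locally integrable. The potential is shown to be determined by two boundary conditions, their eigenvalues below the essential spectrum, and the remaining part of one spectral measure. This removes the decay hypothesis from a theorem of Aktosun and Weder and allows infinitely many eigenvalues. With eigenvalues in gaps of the essential spectrum the corresponding statement can fail, and for finitely many gaps a necessary and sufficient condition for uniqueness is given. For an arbitrary essential spectrum, uniqueness is restored by using both spectral measures on it, with a sign in certain empty gaps, provided the eigenvalues accumulate on a null set. No closed set of positive measure can be allowed in place of that null set.

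## 1. INTRODUCTION

There are two classical ways to identify a half-line Schrödinger operator from its spectrum. Let $H_\alpha$, $\alpha\in(0,\pi]$, be the operator in $L^2(0,+\infty)$ associated with
$$-\psi''+V(x)\,\psi=z\,\psi,\qquad x>0,\tag{1.1}$$
$$\sin\alpha\cdot\psi'(0)+\cos\alpha\cdot\psi(0)=0.\tag{1.2}$$
Marchenko [1] proved that the spectral measure $\rho_\alpha$ determines $V$ and $\alpha$. Borg [2] and Marchenko [1] proved that, when the spectrum is discrete, the eigenvalues for two boundary conditions suffice. Gesztesy and Simon [3] extended the second result to arbitrary spectra, with Krein's spectral shift function on the whole line as the data.

Aktosun and Weder [4,5] combined the two kinds of data. They kept the continuous part of $\rho_\alpha$ and replaced the norming constants by eigenvalues of a second operator $H_\beta$. They obtained eight uniqueness theorems for the Faddeev class, $\int_0^\infty(1+x)|V|\,dx<\infty$. In that class the essential spectrum is $[0,+\infty)$ and there are finitely many eigenvalues. Related problems with purely discrete spectra are treated in [6-8]. We know of no extension of [4] beyond the Faddeev class.

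Here a *potential* is any real function integrable on bounded subintervals of $[0,+\infty)$. In the limit-circle case a selfadjoint condition at infinity is fixed and regarded as part of $V$. We ask whether the spectral measure on the essential spectrum and two discrete spectra still determine $V$.

The answer is yes for eigenvalues below the essential spectrum, and no in general once there are gaps. For finitely many gaps we find the exact criterion. It contains the eight theorems of [4] and tells how many eigenvalues and boundary parameters can be left out. For infinitely many gaps and one spectral measure we obtain only a sufficient condition. With both spectral measures we settle the problem for arbitrary essential spectra, in the sense that we find the optimal hypothesis on the set where the eigenvalues accumulate.

The idea of dividing out a product over the eigenvalues comes from [4]. We carry it out with the exponential representation of Aronszajn and Donoghue [9]; see Bercovici and Timotin [10] for the corresponding factorization of Herglotz functions. The integrals (2.5) are those of the known test for point masses [9,11]. For bounded rank-one perturbations, Poltoratski [11] studied the two-spectra problem for pure point operators and built spectral shift functions on Cantor sets. Our construction in Theorem 2.6 is of that kind.

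Section 2 states the results and Section 3 prepares the tools. The proofs are in Section 4. Section 5 gives a reconstruction formula, and Section 6 contains examples.

## 2. MAIN THEOREMS

Let $\psi(z,x)$ be the Weyl solution of (1.1), and put
$$m(z):=\frac{\psi'(z,0)}{\psi(z,0)},\qquad m_\pi:=m,\qquad m_\alpha:=\frac{-1}{m+\cot\alpha}\quad(\alpha<\pi).\tag{2.1}$$
The measure in the Herglotz representation of $m_\alpha$ is $\rho_\alpha$. In a *triple* $\{V,\alpha,\beta\}$ we assume $\alpha\ne\beta$, in either order. Define
$$M:=m_\alpha+\eta,\qquad \eta:=\begin{cases}\cot\beta,&\alpha=\pi,\\ 0,&\beta=\pi,\\ (\cot\alpha-\cot\beta)^{-1},&\alpha,\beta<\pi,\end{cases}\tag{2.2}$$
$$\xi(t):=\frac1\pi\arg M(t+i0)\in[0,1],\qquad \theta:=\begin{cases}1,&\beta<\alpha,\\0,&\beta>\alpha.\end{cases}\tag{2.3}$$
Up to normalization, $\xi$ is the spectral shift function. Interchanging $\alpha$ and $\beta$ replaces $M$ by a positive multiple of $-1/M$. A tilde marks the quantities belonging to a second triple.

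Let $\Omega\subset\mathbf R$ be an open set free of essential spectrum. We call its components *gaps*, and we write
$$E:=\mathbf R\setminus\Omega,\qquad A:=\sigma(H_\alpha)\cap\Omega,\qquad B:=\sigma(H_\beta)\cap\Omega.$$
The sets $A$ and $B$ are the poles and the zeros of $M$ in $\Omega$. On $\Omega$ the function $\xi$ takes the values $0$ and $1$, jumping up at $A$ and down at $B$. Thus the eigenvalues determine $\xi$ in every gap that contains at least one of them.

**Theorem 2.1** *Let $V$ be any potential and $\Sigma$ any real number below which there is no essential spectrum. Then $V$ is determined, among all potentials, by $\alpha$, $\beta$, the restriction of $\rho_\alpha$ to $[\Sigma,+\infty)$, and the eigenvalues of $H_\alpha$ and $H_\beta$ below $\Sigma$. If $\beta<\alpha<\pi$, it suffices to know $\cot\beta-\cot\alpha$ instead of $\alpha$ and $\beta$.*

The eigenvalues may accumulate both at $\Sigma$ and at $-\infty$. Theorem 2.1 is the case $g=0$ of a result for
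$$\Omega=(-\infty,r_0)\cup(l_1,r_1)\cup\dots\cup(l_g,r_g),\qquad r_0<l_1<r_1<\dots<r_g<\infty.\tag{2.4}$$
For a finite endpoint $e$ of a gap, let
$$J_-(e):=\int_{e-1}^e\frac{\xi(t)}{e-t}\,dt,\qquad J_+(e):=\int_e^{e+1}\frac{1-\xi(t)}{t-e}\,dt.\tag{2.5}$$
We define the *index* $\nu$ by
$$Z:=\{r_j:J_-(r_j)=\infty\},\qquad Y:=\{l_j:J_+(l_j)<\infty\},\qquad \nu:=\#Z-\#Y-\theta.\tag{2.6}$$
It depends only on $A$, $B$, and $\theta$. If $A$ and $B$ are finite, then $\xi=\theta$ near $-\infty$ by Proposition 3.2, and counting jumps gives $\nu=\#A-\#B$.

Fix finite sets $A_0\subset A$ and $B_0\subset B$ with $p$ and $n$ elements. The data set $\mathcal D$ consists of:

(i) the restriction of $\rho_\alpha$ to $E$;

(ii) the set $A$, and the norming constants $\rho_\alpha(\{\lambda\})$ for $\lambda\in A_0$;

(iii) the set $B\setminus B_0$;

(iv) $s$ boundary parameters: none ($s=0$), or $\eta$ ($s=1$), or, if $\alpha<\pi$, both $\eta$ and $\alpha$ ($s=2$).

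If $\alpha$ and $\beta$ are both known, we take $s=1$ for $\alpha=\pi$ and $s=2$ otherwise. Then $s+\theta=3$ if $\beta<\alpha<\pi$, and $s+\theta=2$ in all other cases.

A second triple *matches* $\mathcal D$ if it has the same items (i), (ii), (iv) and $B\setminus B_0\subset\tilde B$. It *matches strictly* if also $\tilde\xi=\xi$ on $\Omega$ outside a compact subset of $\Omega$. Strict matching forces $\tilde B$ to have exactly $n$ further points. If $n=0$ and each gap contains an eigenvalue, strict matching just adds the requirement $\tilde B=B$.

Call an endpoint $e$ *critical* if $J_-(e)=J_+(e)=\infty$. Let $\omega$ be the number of pairs $e<e'$ of consecutive critical endpoints for which $[e,e')$ contains an odd number of points of $Y\cup Z\cup A_0\cup B_0$.

**Theorem 2.2** *Let $\{V,\alpha,\beta\}$ be any triple, and let $\Omega$ be as in (2.4).*

*(a) If $\nu+n-p<s$, no other triple matches $\mathcal D$.*

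*(b) Assume $s\ge1$ in case $\beta=\pi$. No other triple matches $\mathcal D$ strictly if and only if*
$$\nu+n-p<s+\omega.$$
*If this inequality fails, a continuum of triples match $\mathcal D$ strictly.*

For $g=0$ we have $\omega=0$, so the condition in (a) is then also necessary. The eight theorems of [4] concern Faddeev-class potentials with $\Omega=(-\infty,0)$, $p=0$, and $\nu+n=s-1$.

The next result identifies the finite-gap spectra on which uniqueness always holds.

**Theorem 2.3** *Fix $\Omega$ as in (2.4) and $\alpha\neq\beta$. The data $\{\alpha,\beta,\rho_\alpha|_E,A,B\}$ determine every potential with essential spectrum $E$ if and only if either $g=0$, or $g=1$ and $\beta<\alpha<\pi$.*

To allow infinitely many gaps, suppose only that
$$(-\infty,r_0)\subset\Omega,\qquad \int_{\Omega\cap(1,\infty)}\frac{dt}{t}<\infty.\tag{2.7}$$
Define
$$P(z):=(z-r_0)^\theta\exp\int_\Omega\frac{\xi(t)-\theta\chi_{(-\infty,r_0)}(t)}{t-z}\,dt,\qquad Q:=\frac MP.\tag{2.8}$$
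We show below that these are Herglotz functions. Let $\mu_Q$ be the measure of $Q$.

**Theorem 2.4** *Assume (2.7), and suppose that $\mu_Q$ vanishes on $\{t\in E:P(t+i0)=0\}$. Then $\{\alpha,\beta,\rho_\alpha|_E,\xi|_\Omega\}$ determines $V$. The hypothesis on $\mu_Q$ holds if $\xi$ is locally bounded away from $1$ on $E$. It also holds if $E$ is a locally finite union of nondegenerate intervals and no right endpoint $r$ of a gap has $J_-(r)=\infty$ and $J_+(r)<\infty$.*

Finally we use both spectral measures. Now the essential spectrum is arbitrary and the boundary conditions are unknown.

**Theorem 2.5** *Let $\{V,\alpha,\beta\}$ be any triple, $E$ its essential spectrum, and $K$ the set of finite accumulation points of $A\cup B$. Assume that $K$ has Lebesgue measure zero. Suppose that a second triple satisfies:*

*(i) $\tilde\rho_{\tilde\alpha}=\rho_\alpha$ and $\tilde\rho_{\tilde\beta}=\rho_\beta$ on $E$;*

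*(ii) $\sigma(\tilde H_{\tilde\alpha})\setminus E=A$ and $\sigma(\tilde H_{\tilde\beta})\setminus E=B$;*

*(iii) $\tilde\xi=\xi$ on each gap without eigenvalues that is unbounded or has an endpoint in $K$.*

*Then the two triples coincide.*

For empty $E$ this is the Borg-Marchenko theorem. If $E$ is a locally finite union of nondegenerate intervals, then $K$ is countable and (iii) follows from the convention $\beta<\alpha$, $\tilde\beta<\tilde\alpha$. This covers all perturbations of periodic potentials that vanish at infinity, however slowly. The hypothesis on $K$ cannot be weakened.

**Theorem 2.6** *Let $K_0\subset\mathbf R$ be any closed set of positive measure, and let $\alpha\ne\beta$. There are two distinct potentials with the same essential spectrum $K\subset K_0$, the same $A$ and $B$, and the same $\xi$ off $K$, for which all four spectral measures vanish on $K$.*

## 3. PRELIMINARIES

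A Herglotz function is a function $F\not\equiv0$, analytic in $\mathbf C^+$, with $\operatorname{Im}F\ge0$. We extend it to $\mathbf C^-$ by reflection. It has the representations [9]
$$F(z)=bz+c+\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\mu_F(t)=C\exp\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\xi_F(t)\,dt,\tag{3.1}$$
where $b\geq0$, $C>0$, and $\xi_F=\pi^{-1}\arg F(t+i0)$. Every measurable $\xi_F$ with values in $[0,1]$ occurs. We use three standard facts.

(H1) The function $-1/F$ is Herglotz, $|F(z)|\le C(1+|z|)^2/|\operatorname{Im}z|$, and $\mu_F(\{e\})=\lim_{y\downarrow0}y|F(e+iy)|$.

(H2) The measure $\mu_F$ is singular if and only if $\xi_F\in\{0,1\}$ a.e. It is absolutely continuous on any open interval on which $\xi_F\le1-\epsilon$ a.e., with $\epsilon>0$ [9].

(H3) Let $F$ and $G$ be differences of Herglotz functions, with signed measures $\mu_F\perp\mu_G$, and let $\mu_G$ be singular. Then $F(t+iy)/G(t+iy)\to0$ as $y\downarrow0$ for $|\mu_G|$-a.e. $t$. This is Poltoratski's theorem [12,13], applied locally to $|\mu_F|+|\mu_G|$.

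**Proposition 3.1** *The function $M$ determines the triple. As $z=iy\to i\infty$,*
$$M(z)=\begin{cases} i\sqrt z+\eta+o(1),&\alpha=\pi,\\ \eta+\dfrac i{\sqrt z}-\dfrac{\cot\alpha}z+o(1/z),&\alpha<\pi.\end{cases}\tag{3.2}$$
*Moreover,*
$$\int_{-\infty}^0e^{x\sqrt{|t|}}\,d\rho_\alpha(t)<\infty,\qquad x>0.\tag{3.3}$$

PROOF: For every potential, $m(z)=i\sqrt z+o(1)$, the bound (3.3) holds, and $m$ determines $V$ together with any condition at infinity [1,14,15]. The first fact gives (3.2). From (3.2) we read off $\alpha$ and $\eta$, and hence $\beta$ and $m$. ∎

**Proposition 3.2** *If there is no essential spectrum below $r_0$, then $\{t<r_0:\xi(t)\neq\theta\}$ has finite measure. Under (2.7), $P$ and $Q$ are Herglotz functions with $\xi_P=\xi\chi_\Omega$ and $\xi_Q=\xi\chi_E$, and $P(iy)/(iy)^\theta\to1$ as $y\to\infty$.*

PROOF: Interchanging $\alpha$ and $\beta$ replaces $(\xi,\theta)$ by $(1-\xi,1-\theta)$. For the first claim we may therefore assume $\theta=1$.

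Write $M=M_1+M_2$ with $M_1(z)=\int_{(-\infty,r_0)}d\rho_\alpha(t)/(t-z)$. This measure is finite by (3.3). The function $M_2$ is increasing on $(-\infty,r_0)$. If its limit at $-\infty$ is finite, then by (3.1) that limit equals $\lim M_2(iy)$. By (3.2) it is then $\eta$, with $\alpha<\pi$, and so it is negative. Hence in all cases $M_2\le-c<0$ near $-\infty$.

There, $\xi=0$ implies $M_1>c$. The set $\{M_1>c\}$ has finite measure by the weak-type estimate for Hilbert transforms of finite measures [16].

The numerator in (2.8) is thus integrable against $dt/(1+|t|)$ over $\Omega$. The remaining claims follow from (3.1) and dominated convergence. ∎

In particular, $Q$ is analytic, positive, and nondecreasing on each gap. The function $P$ has simple poles on $A$ and simple zeros on $B$, and it is analytic and positive on the interior of $E$.

**Proposition 3.3** *Let $\Omega$ be as in (2.4), and let $r$ and $l$ denote right and left endpoints of gaps.*

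*(i) As $z\to r$ with $\operatorname{Re}z\ge r$, we have $P(z)\to0$ if $r\in Z$. Otherwise $|P(z)|$ stays between positive constants.*

*(ii) As $y\downarrow0$, $|P(l+iy)|$ is bounded away from zero, and $y|P(l+iy)|$ has a nonzero limit exactly when $l\in Y$.*

*(iii) As $t\uparrow r$, the limit of $(r-t)Q(t)$ is nonzero exactly when $J_+(r)<\infty$. As $t\downarrow l$, we have $Q(t)\ge c(t-l)$, and the limit of $Q(t)$ is nonzero exactly when $J_-(l)<\infty$.*

*(iv) As $t\to-\infty$, we have $Q(t)\ge c/|t|$ and $Q(t)\to(1-\theta)\eta$.*

*(v) The measure $\mu_P$ is finite and carried by $A\cup Y$, and $\rho_\alpha=Q\mu_P$ on $A$.*

PROOF: Take $\epsilon$ small. Up to factors analytic and nonzero at the endpoint, $P$ near $r$ and near $l$ equals, respectively,
$$\exp\Big(-\int_{r-\epsilon}^r\frac{\xi(u)}{z-u}du\Big),\qquad \frac1{l-z}\exp\Big(-\int_l^{l+\epsilon}\frac{1-\xi(u)}{u-z}du\Big).$$
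Similarly, $Q$ near $r$ and near $l$ equals
$$\frac1{r-z}\exp\Big(-\int_r^{r+\epsilon}\frac{1-\xi(u)}{u-z}du\Big),\qquad \exp\Big(-\int_{l-\epsilon}^l\frac{\xi(u)}{z-u}du\Big).$$
For the approaches in (i)-(iii), the real part of each integrand is nonnegative and at most its value at the endpoint. Fatou's lemma and dominated convergence give the statements about limits. Replacing the numerators by $1$ gives the two lower bounds at $l$.

For $t<r_0$ we have $Q'/Q=\int_E\xi(u)(u-t)^{-2}du\le1/(r_0-t)$, so $(r_0-t)Q(t)$ is nonincreasing. Positivity of $Q$ on $(-\infty,r_0)$ and (3.1) also give
$$Q(z)=Q(-\infty)+\int_{[r_0,\infty)}\frac{d\mu_Q(u)}{u-z}.\tag{3.4}$$
Hence $Q(-\infty)=\lim Q(iy)=(1-\theta)\eta$, by (3.2) and Proposition 3.2. This proves (iv).

Away from $A$ and the endpoints, $P$ is analytic and real on $\mathbf R$. By (i), (ii), and (H1), its atoms at endpoints lie exactly on $Y$. Comparing residues gives $\rho_\alpha=Q\mu_P$ on $A$. Finiteness of $\mu_P$ follows from (iv) and (3.3). ∎

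Next we solve the linear problem satisfied by the difference of two functions $M$. Put
$$d:=\nu+n-p-s+1,\qquad G_0(z):=\frac{\prod_{e\in Y\cup A_0}(z-e)}{\prod_{e\in Z\cup B_0}(z-e)}.\tag{3.5}$$

**Proposition 3.4** *Let $\Omega$ be as in (2.4). Consider the functions*
$$D(z)=c+\int\frac{d\delta(t)}{t-z},$$
*where $c$ is real and $\delta$ is a finite real measure carried by $A\setminus A_0$, such that $D=0$ on $B\setminus B_0$ and $D(iy)=o(y^{1-s})$ as $y\to\infty$. These are exactly the functions $D=qG_0P$, where $q$ is a real polynomial of degree less than $d$, with $q=0$ if $d\le0$. For such a function, $\delta=qG_0\mu_P$.*

PROOF: Given $D$, let $G:=D/P$. Away from the endpoints, $G$ is meromorphic in $\mathbf C$. Its poles are simple and lie in $B_0$, and it vanishes on $A_0$. By (H1),
$$|G(z)|\le C(1+|z|)^3/|\operatorname{Im}z|^2.$$

We first show that $G$ is rational. Let $a_k$ be its Laurent coefficients at an endpoint $e$. On the circle $|z-e|=\epsilon$ we have $|(z-e)^2-\epsilon^2|=2\epsilon|\operatorname{Im}z|$. Cauchy's estimate for $G(z)[(z-e)^2-\epsilon^2]^2$ therefore gives
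$$|a_{k-4}-2\epsilon^2a_{k-2}+\epsilon^4a_k|\le C\epsilon^{2-k}.$$
Letting $\epsilon\to0$, we get $a_j=0$ for $j<-2$. For the expansion at infinity, the same argument on $|z|=R$ gives $|a_{k-4}-2R^2a_{k-2}+R^4a_k|\le CR^{5-k}$. Hence $a_k=0$ for $k\geq2$, and $G$ is rational.

Since $\delta$ has no atom at an endpoint $e$, we have $yD(e+iy)\to0$. Together with (H1) for $-1/P$, this shows that $G$ has at most a simple pole at $e$. By Proposition 3.3(i),(ii), there is no pole unless $e\in Z$, and $G(e)=0$ if $e\in Y$. Thus $G=qG_0$ for a real polynomial $q$. Finally, $G(iy)=o(y^{1-s-\theta})$, so $G=O(z^{-s-\theta})$ at infinity. By (2.6) this is equivalent to $\deg q<d$.

Conversely, let $G=qG_0$ with $\deg q<d$. Then $G=G(\infty)+\sum_{e\in Z\cup B_0}c_e/(z-e)$, and $G(\infty)=0$ if $\theta=1$. By Propositions 3.2 and 3.3(v),
$$P(z)=\theta z+c'+\int\frac{d\mu_P(t)}{t-z}.$$
At $e\in Z\cup B_0$ the right side converges absolutely and vanishes. For $e\in Z$ this follows from Proposition 3.3(i) by monotone convergence as $z\downarrow e$. Subtracting the value at $e$, we find
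$$\frac{P(z)}{z-e}=\theta+\int\frac{d\mu_P(t)}{(t-e)(t-z)}.$$
So $D=GP$ has the required form, with $\delta=G\mu_P$. This measure vanishes on $Y\cup A_0$. Also $D=0$ on $B\setminus B_0$, and $D(iy)=O(y^{-s})$. ∎

To construct potentials we use the Gel'fand-Levitan theorem [15,17,18] in the following form. There are two types of boundary condition, $\alpha<\pi$ and $\alpha=\pi$. For a given type, let $\mathcal P$ be the space of transforms $\int f(x)\varphi(t,x)\,dx$ of compactly supported $f\in L^2$, where $\varphi$ is the regular solution. This space depends only on the type, and it consists of entire functions of order at most $1/2$. Let $\rho^0$ be the spectral measure for $V=0$ with $\alpha=\pi/2$ or $\alpha=\pi$, respectively.

A positive measure $\tilde\rho$ satisfies the Parseval identity for some potential and some boundary condition of that type if and only if two conditions hold. First, no nonzero element of $\mathcal P$ vanishes $\tilde\rho$-a.e. Second, the distribution
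$$\int\cos(\sqrt t\,x)\,d(\tilde\rho-\rho^0),\qquad\text{respectively}\qquad\int\frac{1-\cos(\sqrt t\,x)}t\,d(\tilde\rho-\rho^0),\tag{3.6}$$
is a locally absolutely continuous function of $x$. Such a measure is the spectral measure of a selfadjoint realization if the potential is in the limit-point case, or if $\mathcal P$ is dense in $L^2(\tilde\rho)$.

**Proposition 3.5** *Let $\{V,\alpha,\beta\}$ be a triple. Let $\tilde M$ be a Herglotz function with $\tilde M(iy)=o(y)$ and measure $\tilde\rho=w\rho_\alpha$. Suppose that $w\ge1/2$, that $w$ is bounded near $-\infty$, and that $w=1$ near $+\infty$. Then $\tilde M$ belongs to a triple.*

PROOF: The first Gel'fand-Levitan condition holds because $\tilde\rho\ge\rho_\alpha/2$. By (3.3), replacing $\rho_\alpha$ by $\tilde\rho$ changes (3.6) by a $C^1$ function. We thus obtain $\tilde V$ and $\tilde\alpha$. If $\operatorname{supp}\rho_\alpha$ is discrete, then $w$ is bounded, and $\mathcal P$ is dense in $L^2(\tilde\rho)$ because it is dense in $L^2(\rho_\alpha)$.

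If $\operatorname{supp}\rho_\alpha$ has a nonisolated point, we claim that $\tilde V$ is in the limit-point case. Suppose not. Then $\|\tilde\varphi(z,\cdot)\|$ is locally bounded in $z$, so subsets of $\mathcal P$ bounded in $L^2(\tilde\rho)$ are normal families.

Take a compact interval $I$ that misses the nonisolated point and has $\rho_\alpha(I)>0$. Choose $F_j\in\mathcal P$ with $F_j\to\chi_I$ in $L^2(\rho_\alpha)$. The norms $N_j:=\|F_j\|_{L^2(\tilde\rho)}$ are bounded away from zero. Along a subsequence, $1/N_j\to\gamma$ and $F_j/N_j\to F$ locally uniformly. The entire function $F$ equals $\gamma\chi_I$ $\rho_\alpha$-a.e., so $F=0$ and $\gamma=0$. Since $w$ is bounded outside a compact set, $F_j/N_j\to0$ in $L^2(\tilde\rho)$. This is absurd, because these functions have norm one.

Thus $\tilde\rho$ is the spectral measure of $\tilde H_{\tilde\alpha}$, and $\tilde M-\tilde m_{\tilde\alpha}$ is a real constant. By (2.2), every real constant corresponds to exactly one $\tilde\beta\ne\tilde\alpha$. ∎

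**Proposition 3.6** *Let $\xi_0$ belong to $\{V_0,\alpha,\beta\}$, where $V_0=0$ or $V_0=x^2$. Suppose that $0\le\xi\le1$ and that $\xi-\xi_0$ has compact support and integral zero. Then $\xi$ belongs to a triple $\{V,\alpha,\beta\}$ with $V$ in the limit-point case.*

PROOF: Let $M_0$ and $\rho_0$ belong to $\{V_0,\alpha,\beta\}$, and put
$$M:=M_0R,\qquad R(z):=\exp\int\frac{\xi(t)-\xi_0(t)}{t-z}\,dt=1+O(z^{-2}).$$
By (3.1), $M$ is Herglotz. Its measure $\rho$ equals $R\rho_0$ outside a compact set.

By (3.2), $\rho_0([0,T])$ is $O(T^{1/2})$ for $\alpha<\pi$ and $O(T^{3/2})$ for $\alpha=\pi$. So (3.6) again changes by a $C^1$ function. The support of $\rho$ contains a half line, or at least $T/4-C$ points below $T$ for large $T$. It therefore cannot lie in the zero set of a nonzero element of $\mathcal P$.

We obtain a potential, and its minimal operator is bounded below because $\operatorname{supp}\rho$ is. It is therefore in the limit-point case [19]. As in the preceding proof, $M$ belongs to a triple. Since $M-M_0=O(y^{-3/2})$ at $z=iy$, (3.2) shows that $\alpha$ and $\beta$ are unchanged. ∎

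## 4. PROOFS OF THE MAIN THEOREMS

PROOF OF THEOREM 2.2: Let a second triple match $\mathcal D$, and put $D:=\tilde M-M$. The measure $\delta=\tilde\rho_{\tilde\alpha}-\rho_\alpha$ is carried by $A\setminus A_0$, and it is finite by (3.3). By (3.2) there is no linear term, so $D=c+\int d\delta/(t-z)$.

In particular $D(iy)$ is bounded. Hence $\tilde\alpha=\pi$ exactly when $\alpha=\pi$, and (3.2) gives $D(iy)=o(y^{1-s})$. Also $D=0$ on $B\setminus B_0$. By Proposition 3.4,
$$\tilde M=M\,(1+qW),\qquad W:=G_0/Q,\qquad \deg q<d.\tag{4.1}$$
If $d\le0$, then $\tilde M=M$, and Proposition 3.1 proves (a).

For (b), we examine $W$ at the ends of the gaps, using Proposition 3.3(iii).

- At $r\notin Z$, the function $W$ is bounded.
- At $r\in Z$, $G_0$ has a simple pole. So $W$ is bounded if $J_+(r)<\infty$, and $|W|\to\infty$ otherwise.
- At $l\in Y$, $G_0$ vanishes, so $W$ is bounded.
- At $l\notin Y$, we have $G_0(l)\neq0$. So $W$ is bounded if $J_-(l)<\infty$, and $|W|\to\infty$ otherwise.

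Thus $|W|\to\infty$ at the critical endpoints, and $W$ is bounded at the other finite endpoints. Near $-\infty$ we have $qG_0=O(|t|^{-s-\theta})$, so $qW$ is bounded there by Proposition 3.3(iv). If $s=\theta=0$, this uses $\eta>0$, which holds because then $\beta\ne\pi$.

For a critical endpoint $e$, let $\epsilon_e$ be the sign of $W$ near $e$ inside the gap. The function $G_0$ changes sign exactly at the points of $Y\cup Z\cup A_0\cup B_0$. Hence the sequence $\{\epsilon_e\}$, in its natural order, has $\omega$ sign changes. The inequality in (b) reads $d\le\omega$.

Suppose that $1\le d\le\omega$ and that the second triple matches strictly. Then $1+qW>0$ near every endpoint, so $\epsilon_eq(e)\ge0$ at every critical endpoint. Choose $d+1$ critical endpoints with alternating signs. The divided difference of $q$ over these points is zero, and its terms are all $\ge0$ or all $\le0$. So $q$ vanishes at all $d+1$ points, and $q=0$.

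Suppose now that $d>\omega$. Choose a real polynomial $q\ne0$ of degree $\omega$ with $\epsilon_eq(e)>0$ at all critical endpoints. Then $qW$ is bounded below on $\Omega$ outside any neighborhood of $B_0$. For all small $\epsilon>0$ we have $1+\epsilon qW\ge1/2$ on $A$ and on $\Omega$ outside a compact subset.

Put $\tilde M:=M+\epsilon qG_0P$. By Propositions 3.4 and 3.3(v), this is a Herglotz function with measure $w\rho_\alpha$, where $w=1+\epsilon qW$ on $A$ and $w=1$ elsewhere. By Proposition 3.5 it belongs to a triple. Proposition 3.4 and (3.2) show that this triple matches $\mathcal D$, and (4.1) shows that it does so strictly. Different values of $\epsilon$ give different triples. ∎

PROOF OF THEOREM 2.1: Take $\Omega=(-\infty,\Sigma)$ and $n=p=0$. Then $\nu\le1-\theta$, so Theorem 2.2(a) applies whenever $s+\theta\ge2$. This holds if $\alpha$ and $\beta$ are known. It also holds if $\beta<\alpha$ and $\eta$ is known. ∎

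PROOF OF THEOREM 2.3: We have $\nu\le g+1-\theta$. Theorem 2.2(a) thus gives uniqueness when $g+1<s+\theta$, and this is the stated condition.

Assume $g+1\ge s+\theta$, and apply Proposition 3.6 with $V_0=0$. On each bounded gap let $\xi$ be $0$ on the left half and $1$ on the right half. Let $\xi=\theta$ on $(-\infty,r_0-1)$ and $\xi=1$ on $(r_0-1,r_0)$. On the interior of $E$ choose $0<\xi<1$, so that $\xi$ is Lipschitz continuous across every endpoint and equals $\xi_0$ for large $t$.

For $V_0=0$ we have $m=i\sqrt z$, so $\sin\pi\xi_0(t)\ge c/\sqrt t$ for large $t$. Neither $\xi_0$ nor $1-\xi_0$ is integrable at $+\infty$. We can therefore arrange $\int(\xi-\xi_0)\,dt=0$ by adjusting $\xi$ on a long interval to the right of $r_g$.

The resulting potential has essential spectrum $E$. It has $Z=\{r_0,\dots,r_g\}$ and $Y=\emptyset$, and no endpoint is critical. Hence $\nu=g+1-\theta\ge s$ and $\omega=0$. Theorem 2.2(b) gives other potentials with the same data. ∎

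PROOF OF THEOREM 2.4: For a second potential with the same data, $\tilde Q:=\tilde M/P$ is Herglotz and analytic on $\Omega$. Put $D:=\tilde M-M$ and $G:=\tilde Q-Q=D/P$.

The measure $\mu_D$ is carried by $A$. Both $D$ and $P$ have real boundary values a.e., so $\mu_G$ is singular. It is carried by $E$, and hence $\mu_G\perp\mu_D$. By (H3), $\mu_G$ is carried by the set where $P=D/G$ tends to zero. Since $\mu_Q$ vanishes on that set, $\mu_G\ge0$.

By (3.2), $D(iy)=o(y^{1-s})$ with $s+\theta\ge2$, so $G(iy)=o(1/y)$. Thus $G$ has no linear term, and $\mu_G(\mathbf R)=\lim y\operatorname{Im}G(iy)=0$. Therefore $G=0$ and $\tilde M=M$.

If $\xi$ is locally bounded away from $1$ on $E$, then $\mu_Q$ is absolutely continuous by (H2), while $P(t+i0)\neq0$ a.e. The last assertion follows from Proposition 3.3(i)-(iii), whose proofs are local. ∎

PROOF OF THEOREM 2.5: The measure of $-1/M$ is $a\rho_\beta$ for a constant $a>0$. Define $\tilde a$ in the same way, and put
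$$D_1:=\tilde M-M,\qquad D_2:=\frac1{aM}-\frac1{\tilde a\tilde M},\qquad R:=\sqrt{\frac{\tilde a}a}\,\frac{\tilde M}M.$$
By (i) and (ii), $D_1$ and $D_2$ are meromorphic in $\mathbf C\setminus K$ and real on the real axis. The poles of $D_1$ are simple and lie in $A$, where $D_2$ vanishes. The poles of $D_2$ are simple and lie in $B$, where $D_1$ vanishes. Since
$$D_1D_2=\frac{R+R^{-1}}{\sqrt{a\tilde a}}-\frac1a-\frac1{\tilde a},$$
the function $T:=R+R^{-1}+2$ is analytic in $\mathbf C\setminus K$ and real on $\mathbf R\setminus K$. We show that it takes no negative value. Note that $T\in(-\infty,0]$ exactly when $R<0$.

For nonreal $z$, the values $M(z)$ and $\tilde M(z)$ lie in the same open half plane. So $R(z)$ is not negative.

Suppose that $T(t)<0$ at some $t\in E\setminus K$. Near $t$ the equation $R^2+(2-T)R+1=0$ has two distinct analytic roots, negative on the real axis. So $R$ continues analytically across $t$ with negative values. Then $M=D_1/(\sqrt{a/\tilde a}\,R-1)$ continues meromorphically across $t$ with real values. This contradicts the fact that $t$ is in the essential spectrum.

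On a gap that contains an eigenvalue, or that is covered by (iii), we have $\tilde\xi=\xi$ and so $R>0$. Any other gap is bounded, has no eigenvalues, and has both endpoints in $E\setminus K$. Suppose $R<0$ on such a gap. Then $T\le0$ on it, while $T\ge0$ at its endpoints by the preceding paragraph. So $R\to-1$ at both endpoints. But $M$ and $\tilde M$ are strictly increasing there and have opposite signs, so $|R|$ is strictly monotone. This is a contradiction.

If $T$ were nonconstant, its image would be open and would miss $(-\infty,0]$. Then $1/(1+\sqrt T)$ would be a nonconstant bounded analytic function in $\mathbf C\setminus K$. This is impossible, because a closed null subset of $\mathbf R$ is removable for bounded analytic functions, by Painlevé's theorem [20].

So $T$ is constant, and $\tilde M$ is a constant multiple of $M$ in $\mathbf C^+$. By (3.2) the constant is $1$. Proposition 3.1 completes the proof. ∎

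PROOF OF THEOREM 2.6: Let $\xi_0$ belong to $\{x^2,\alpha,\beta\}$. It is a step function with values $0$ and $1$. Fix one of its jumps, and let $I$ be a short compact interval centered at a density point of $K_0$ different from that jump. In the interior of $I$ choose disjoint compact nowhere dense sets $K_1,K_2\subset K_0$ of equal positive measure. Put $K:=K_1\cup K_2$.

Write $I\setminus K$ as a union of nonoverlapping compact intervals $U_k$ that accumulate only at $K$. Divide each $U_k$ into an even number of pieces of equal length $\epsilon_k$. Let $\chi$ be alternately $0$ and $1$ on these pieces. Integration by parts gives
$$\Big|\int_{U_k}\frac{\chi(t)-1/2}{t-z}\,dt\Big|\le\frac{\epsilon_k|U_k|}{\operatorname{dist}(U_k,K)^2},\qquad \operatorname{Re}z\in K.\tag{4.2}$$
Choose the $\epsilon_k$ so that the right sides have a finite sum.

For $j=1,2$, define $\xi_j$ to be $\chi$ on $I\setminus K$, $1$ on $K_j$, and $0$ on $K\setminus K_j$. Outside $I$ let $\xi_j$ be $\xi_0$, with the fixed jump displaced so that $\int(\xi_j-\xi_0)\,dt=0$. The displacement is at most $|I|$ and is the same for both $j$, because $|K_1|=|K_2|$.

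Proposition 3.6 gives potentials $V_1\ne V_2$, with functions $M_1$ and $M_2$. Off $K$, the functions $\xi_1$ and $\xi_2$ are the same step function, and its jumps accumulate exactly on $K$. So both potentials have essential spectrum $K$ and the same $A$ and $B$. By (H2) the four spectral measures are singular.

It remains to show that these measures vanish on $K$. Fix $j$, and let $U\subset I$ be an open interval meeting only one of $K_1$, $K_2$. Replace $\chi$ by $1/2$ in $\xi_j$. On $U$ the result has the form $\gamma+u(t)$, with a constant $\gamma\in\{1/4,3/4\}$ and $|u|=1/4$. Put
$$N(z):=\exp\int_U\frac{u(t)}{t-z}\,dt.$$
Then $|\arg N|\le\pi/4$. By (H2), $iN$ and $i/N$ are Herglotz functions with absolutely continuous measures.

By (3.1) and (4.2), for every $t\in K\cap U$ the ratio $|N/M_j|(t+iy)$ stays between positive constants as $y\downarrow0$. Apply (H3) to the pair $iN$, $M_j$, and then to the pair $i/N$, $-1/M_j$. It follows that the measures of $M_j$ and $-1/M_j$ vanish on $K\cap U$. Finitely many such intervals $U$ cover $K$. ∎

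## 5. RECONSTRUCTION OF THE POTENTIAL

The data of Theorem 2.1 give $V$ by an explicit procedure. The eigenvalues determine $\xi$ on $(-\infty,\Sigma)$, with $\xi=\theta$ if there are none. Hence (2.8), with $r_0=\Sigma$, gives $P$. Since $P$ is analytic and positive on $(\Sigma,+\infty)$, we have $d\mu_Q=d\rho_\alpha/P$ there. By (3.4),
$$M(z)=M_*(z)+\frac{\tau P(z)}{\Sigma-z},\qquad M_*(z):=P(z)\Big[(1-\theta)\eta+\int_{(\Sigma,\infty)}\frac{d\rho_\alpha(t)}{P(t)\,(t-z)}\Big],$$
where $\tau=\mu_Q(\{\Sigma\})$ is the only unknown. Comparison with (3.2), as $z\to i\infty$, gives
$$\tau=\begin{cases}\lim\,[M_*(z)-i\sqrt z-\eta],&\alpha=\pi,\\ \lim\,[M_*(z)-\eta],&\beta<\alpha<\pi,\\ \cot\alpha+\lim\,z\,[M_*(z)-\eta-i/\sqrt z\,],&\alpha<\beta.\end{cases}$$
The residues of $M$ on $A$ supply the missing norming constants. Thus all of $\rho_\alpha$ is known, and the Gel'fand-Levitan equation [15,17] yields $V$.

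## 6. EXAMPLES

**Example 6.1** Let $V(x)=-(\gamma^2+1/4)/(1+x)^2$ with $\gamma>0$, and let $\Omega=(-\infty,0)$. This potential is integrable but is not in the Faddeev class. Its Weyl solution at $z=-\kappa^2$ is $\sqrt{1+x}\,K_{i\gamma}(\kappa(1+x))$, where $K_{i\gamma}$ is the modified Bessel function. As $\kappa\downarrow0$, for constants $C\neq0$ and $\phi_0$,
$$(\psi(0),\psi'(0))=C\big(\sin\phi,\ \tfrac12\sin\phi+\gamma\cos\phi\big)+o(1),\qquad\phi=\gamma\log\kappa+\phi_0.$$
So there are infinitely many eigenvalues, and $M<0$ on an asymptotically fixed positive fraction of each period in $\log\kappa$. Therefore $J_-(0)=\infty$ and $\nu=1-\theta$.

Take $p=0$ in Theorem 2.2. If $\beta<\alpha$, uniqueness holds exactly when $n<s$. Thus $\eta$ is needed, and one eigenvalue may be omitted if $\alpha<\pi$ is also known. If $\alpha<\beta$, both boundary conditions and all eigenvalues are needed. In contrast to the Borg-Marchenko theorem, the two infinite sequences of eigenvalues cannot replace the boundary data here, even together with $\rho_\alpha|_E$.

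**Example 6.2** Let $g=1$ and $\alpha=\pi$, with $\beta$ known and $n=p=0$. Suppose that $B$ is empty and that $A$ is a single point $\lambda\in(l_1,r_1)$. Then $Z=\{r_0,r_1\}$, $Y=\emptyset$, and $\nu=s=1$. By Proposition 3.4 the only candidates are
$$\tilde M(z)=M(z)+\frac\epsilon{\lambda-z}.$$
An endpoint is critical exactly when $M$ tends to zero there from inside the gap.

If $r_0$ is critical, any $\epsilon>0$ creates an eigenvalue of $\tilde H_\beta$ below $r_0$. If $l_1$ or $r_1$ is critical, any admissible $\epsilon<0$ creates one in $(l_1,r_1)$. So the data, including the fact that $B$ is empty, determine $V$ exactly when $r_0$ and at least one of $l_1$, $r_1$ are critical. This is the case $\omega=1$, which shows that the term $\omega$ in Theorem 2.2 cannot be dropped.

## References

[1] V. A. Marchenko, *Some questions in the theory of one-dimensional linear differential operators of the second order. I,* Trudy Moskov. Mat. Obšč. **1**, 327–420 (1952).

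[2] G. Borg, *Uniqueness theorems in the spectral theory of $y''+(\lambda-q(x))y=0$,* Proc. 11th Scandinavian Congress of Mathematicians, Oslo, 1952, pp. 276–287.

[3] F. Gesztesy and B. Simon, *Uniqueness theorems in inverse spectral theory for one-dimensional Schrödinger operators,* Trans. Amer. Math. Soc. **348**, 349–373 (1996).

[4] T. Aktosun and R. Weder, *Inverse spectral-scattering problem with two sets of discrete spectra for the radial Schrödinger equation,* Inverse Problems **22**, 89–114 (2006); arXiv:math-ph/0402019.

[5] T. Aktosun and R. Weder, *The Borg-Marchenko theorem with a continuous spectrum,* arXiv:math-ph/0512001.

[6] L. O. Silva and R. Weder, *On the two spectra inverse problem for semi-infinite Jacobi matrices,* arXiv:math-ph/0511078.

[7] N. Makarov and A. Poltoratski, *Two-spectra theorem with uncertainty,* arXiv:1612.05165.

[8] B. Hatinoğlu, *Mixed data in inverse spectral problems for the Schrödinger operators,* J. Spectr. Theory **11**, 281–322 (2021).

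[9] N. Aronszajn and W. F. Donoghue, *On exponential representations of analytic functions in the upper half-plane with positive imaginary part,* J. Analyse Math. **5**, 321–388 (1956/57).

[10] H. Bercovici and D. Timotin, *Factorizations of analytic self-maps of the upper half-plane,* arXiv:1205.1067.

[11] A. Poltoratski, *The Krein spectral shift and rank one perturbations of spectra,* arXiv:math/9601206.

[12] A. Poltoratski, *Boundary behavior of pseudocontinuable functions,* St. Petersburg Math. J. **5**, 389–406 (1994).

[13] V. Jakšić and Y. Last, *A new proof of Poltoratskii's theorem,* J. Funct. Anal. **215**, 103–110 (2004).

[14] F. Gesztesy and B. Simon, *A new approach to inverse spectral theory, II,* Ann. of Math. **152**, 593–643 (2000).

[15] V. A. Marchenko, *Sturm-Liouville operators and applications,* Birkhäuser, Basel, 1986.

[16] L. H. Loomis, *A note on the Hilbert transform,* Bull. Amer. Math. Soc. **52**, 1082–1086 (1946).

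[17] B. M. Levitan and M. G. Gasymov, *Determination of a differential equation by two of its spectra,* Russian Math. Surveys **19**, 1–63 (1964).

[18] C. Remling, *Schrödinger operators and de Branges spaces,* J. Funct. Anal. **196**, 323–394 (2002).

[19] P. Hartman, *Differential equations with non-oscillatory eigenfunctions,* Duke Math. J. **15**, 697–709 (1948).

[20] J. Garnett, *Analytic capacity and measure,* Lecture Notes in Math. **297**, Springer, Berlin, 1972.
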